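\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\quad}

\begin{document}

\title{Rational acyclic resolutions from chain maps of nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a subring of $\Q$ and let $n\geq 2$. Levin proved that every
compactum $X$ with $\dim_R X\leq n$ is the image of a compactum of dimension
at most $n$ under an $R$-acyclic map. We give a short proof which works
directly with \v Cech cochains and needs no earlier resolution theorem.
\end{abstract}

\subjclass[2020]{55M10, 54F45}
\keywords{Cohomological dimension, acyclic resolution, nerve}
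\maketitle

\section{Introduction}

Let $X$ be a compactum, that is, a compact metric space, and let $G$ be an
abelian group. The inequality $\dim_G X\leq n$ means that the \v Cech groups
$\check H^m(X,A;G)$ vanish for all closed $A\subset X$ and all $m>n$. It is
equivalent to require this for $m=n+1$ only \cite[Theorem 1.1]{D2}. We call a
non-empty compactum $G$-acyclic when its reduced \v Cech cohomology with
coefficients in $G$ vanishes, and we use the same word for a surjective map
all of whose fibers have this property.

By the Vietoris--Begle theorem, the image $X$ of a compactum of dimension at
most $n$ under a $G$-acyclic map satisfies $\dim_G X\leq n$. Resolution
theorems are converses to this statement. The first one, for $G=\Z$, is due to
Edwards and Walsh \cite{Ed,W}, and it even gives a cell-like map. Dranishnikov
obtained the converse for $G=\Z/p$, see \cite{D2}. For a set $\cL$ of primes,
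let $\Z_{(\cL)}$ be the ring of fractions whose denominators have no prime
factor in $\cL$. These are exactly the subrings of $\Q$, and for them
Dranishnikov found a resolution with one extra dimension.

\begin{theorem}[Dranishnikov \cite{D1,D2}]\label{dran}
If $n\geq 2$, then every compactum $X$ with $\dim_{\Z_{(\cL)}}X\leq n$ is the
image, under a $\Z_{(\cL)}$-acyclic map, of a compactum $Z$ satisfying
$\dim Z\leq n+1$ and $\dim_{\Z_{(\cL)}}Z\leq n$.
\end{theorem}

Levin removed the extra dimension. This note gives a new proof of his result.

\begin{theorem}[Levin {\cite[Theorem 1.4]{L}}]\label{main}
For every set $\cL$ of primes, every $n\geq 2$ and every compactum $X$ with
$\dim_{\Z_{(\cL)}}X\leq n$, there is a $\Z_{(\cL)}$-acyclic surjection
$r:Z\to X$ whose domain is a compactum with $\dim Z\leq n$.
\end{theorem}

It is shown in \cite[Section 1]{L} that the statement fails for $n=1$. It is
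also shown there how Theorem \ref{main}, together with Dranishnikov's results
modulo primes, determines for an arbitrary $G$ and $n\geq 2$ which compacta
have a $G$-acyclic resolution of dimension at most $n$.

Levin's proof begins by using Theorem \ref{dran} to reduce to the case
$\dim X\leq n+1$. It then extends maps into Moore spaces and builds five
sequences of complexes, tied together by simplicial approximations and metric
estimates. Rubin and Toni\'c \cite{RT} later gave a unified proof of the
cell-like, $\Z/p$- and $\Q$-resolution theorems. They attach
Eilenberg--Mac\,Lane complexes to polyhedra, extend maps into the resulting
spaces, and carry out a recursion in the Hilbert cube.

The proof below treats all $\cL$ and all $n\geq 2$ at once, and it uses neither
Theorem~\ref{dran} nor these auxiliary spaces and approximations. The reason is
that we never map $X$ into a complex. The hypothesis on $X$ is used only to
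produce a \emph{chain map} between nerves which vanishes above degree $n$
(Proposition \ref{chain}). This chain map is realized by a continuous map once
the $n$-simplexes are replaced by suitable acyclic complexes
(Proposition \ref{fill}). The space $Z$ is a closed subset of the limit of the
resulting inverse sequence.

Several ideas come from earlier work. Resolving $X$ by $n$-skeleta with
modified bonding maps is the method of Edwards and Walsh, and
Proposition \ref{chain} is a chain-level counterpart of Edwards'
approximation theorem \cite[Theorem 4.2]{W}. Replacing $n$-simplexes by acyclic
complexes is Levin's idea. Our fillings are a looser version of his
$\cL$-balls, and the last remark of \cite{L} points out that the Hurewicz
theorem can supply such replacements when $n\geq 3$. As in \cite{RT}, we check
acyclicity in homology, on boundaries of $(n+1)$-simplexes. Attaching cells to
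realize a chosen basis of chains is a classical device, see for example
\cite{Wall}.

\section{Preliminaries}

Fix $n\geq 2$ and put $R=\Z_{(\cL)}$. This is a principal ideal domain, and
any finitely many of its elements have a common denominator which is
invertible in $R$. Coefficients are in $R$ unless indicated otherwise. We
write $P^{(k)}$ for the $k$-skeleton of a CW-complex $P$, $C_*(P)$ for its
cellular chain complex, and $f_\#$ for the chain map induced by a cellular
map $f$. All simplexes are given an orientation. The boundary of a simplex
$\sigma$ is denoted by $\dot\sigma$ as a complex and by $\partial\sigma$ as a
chain.

Besides elementary algebraic topology we use two standard facts about an
inverse sequence of compacta. The \v Cech cohomology of its limit is the direct
limit of the \v Cech cohomologies of its terms \cite[Chapter X]{ES}. If all
terms have dimension at most $n$, then so does the limit
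\cite[Section 1.13]{En}.

A \emph{cover} of a compactum $X$ means a finite indexed open cover
$\cU=\{U_a\}$. Its nerve $N(\cU)$ has as simplexes the non-empty sets $\sigma$
of indices for which $U_\sigma=\bigcap_{a\in\sigma}U_a$ is non-empty. If
$\cV=\{V_b\}$ refines $\cU$, a \emph{projection} is a simplicial map
$p:N(\cV)\to N(\cU)$ with $V_b\subset U_{p(b)}$ for every vertex $b$.

A cochain on $N(\cV)$ is \emph{supported in} an open set $U\subset X$ if it
vanishes on every simplex $\tau$ with $V_\tau\not\subset U$. By the definition
of \v Cech cohomology, $\check H^*(X,X\setminus U)$ is the direct limit, over
all covers, of the cohomology of the complex of cochains supported in $U$.

Call an $R$-linear map $\phi:C_*(N(\cV))\to C_*(N(\cU))$, of any degree,
\emph{local} if a simplex $\sigma$ can occur in $\phi(\tau)$ only when
$V_\tau\subset U_\sigma$. Boundary operators and chain maps induced by
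projections are local. So are compositions and linear combinations of local
maps.

\begin{proposition}\label{chain}
Let $\cU$ be a cover of a compactum $X$ with $\dim_R X\leq n$, and let
$\epsilon>0$. Then there are a refinement $\cV$ of $\cU$ by sets of diameter
less than $\epsilon$, a projection $p:N(\cV)\to N(\cU)$ and a local chain map
$\phi:C_*(N(\cV))\to C_*(N(\cU))$ such that $\phi=p_\#$ in degrees $<n$ and
$\phi=0$ in degrees $>n$.
\end{proposition}

\begin{proof}
We prove the conclusion with $m$ in place of $n$, by descending induction on
$m\geq n$. For $m\geq\dim N(\cU)$ take any sufficiently fine refinement, any
projection $p$, and $\phi=p_\#$.

Suppose that $\cV$, $p$ and $\phi$ have been found for some $m>n$. For
$m$-simplexes $\tau$ of $N(\cV)$ write
$\phi(\tau)=\sum_\sigma\phi^\sigma(\tau)\,\sigma$, where $\sigma$ runs over the
$m$-simplexes of $N(\cU)$. Each cochain $\phi^\sigma$ is supported in
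$U_\sigma$, since $\phi$ is local. It is a cocycle, since
$\phi\partial=\partial\phi=0$ in degree $m+1$. Hence it represents an element
of $\check H^m(X,X\setminus U_\sigma)=0$.

There are finitely many $\sigma$. After refining $\cV$ and composing $p$ and
$\phi$ with a projection, we may therefore assume that
$\phi^\sigma=h^\sigma\partial$ for every $\sigma$, where $h^\sigma$ is an
$(m-1)$-cochain supported in $U_\sigma$. Put
$h(\tau)=\sum_\sigma h^\sigma(\tau)\,\sigma$ for $(m-1)$-simplexes $\tau$, and
$h=0$ in all other degrees. Then $h$ is local and $h\partial=\phi$ in degree
$m$. So $\phi-\partial h-h\partial$ is a local chain map which equals $p_\#$ in
degrees $<m-1$ and vanishes in degrees $>m-1$.
\end{proof}

A \emph{filling} of an $n$-simplex $\tau$ is a finite CW-complex $B$ which
contains $\dot\tau$ as a subcomplex and satisfies $\dim B\leq n$ and
$\tilde H_*(B)=0$. Since $H_{n-1}(B)=H_n(B)=0$, there is exactly one chain
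$[B]\in C_n(B)$ with $\partial[B]=\partial\tau$.

\begin{proposition}\label{fill}
Let $P$ be a finite CW-complex with $\dim P\leq n$ and $\tilde H_k(P)=0$ for
$k<n$. Let $\tau$ be an $n$-simplex, $f:\dot\tau\to P$ a cellular map, and
$c\in C_n(P)$ a chain with $\partial c=f_\#\partial\tau$. Then $f$ extends to a
cellular map $g:B\to P$ of some filling $B$ of $\tau$ such that $g_\#[B]=c$.
\end{proposition}

\begin{proof}
Let $M$ be the mapping cylinder of $f$ and $\rho:M\to P$ its retraction. The
cylinder over $\partial\tau$ is an $n$-chain $d$ with
$\partial d=\partial\tau-f_\#\partial\tau$. We have $\rho_\#d=0$, because
$f(\dot\tau)\subset P^{(n-1)}$. It is enough to prove the proposition for the
inclusion $\dot\tau\subset M$ and the chain $c+d$, and then to compose with
$\rho$. So we may assume that $f$ is the inclusion of a subcomplex.

The module $Z_{n-1}(P)$ of $(n-1)$-cycles is free of finite rank. The cycle
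$\partial\tau$ has a coefficient $\pm1$, so it generates a direct summand.
Hence $Z_{n-1}(P)$ has a basis $z_0,\dots,z_s$ with $z_0=\partial\tau$. As
$H_{n-1}(P)=0$, we can write $z_j=\partial c_j$ with $c_0=c$. Choose an integer
$q$, invertible in $R$, such that all the chains $qc_j$ are integral.

Since $n\geq2$, the skeleton $P^{(n-1)}$ is path connected and the Hurewicz map
\[
\pi_n(P,P^{(n-1)})\longrightarrow H_n(P,P^{(n-1)};\Z)=C_n(P;\Z)
\]
is a homomorphism of groups. Its image contains every $n$-cell, so it is onto;
simple connectivity is not needed for this. Represent $qc_j$ by a map
$u_j:(D^n,\partial D^n)\to(P,P^{(n-1)})$, and let
\[
B=P^{(n-1)}\cup e_0\cup\dots\cup e_s,
\]
where the $n$-cell $e_j$ is attached by $u_j|\partial D^n$. Define $g:B\to P$
to be the inclusion on $P^{(n-1)}$ and $u_j$ on $e_j$.

Then $g_\#e_j=qc_j$ and $\partial e_j=qz_j$. Thus $\partial$ maps $C_n(B)$
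isomorphically onto $Z_{n-1}(B)=Z_{n-1}(P)$, and $H_n(B)=H_{n-1}(B)=0$. In
lower degrees $B$ and $P$ have the same homology. Therefore $B$ is a filling of
$\tau$, with $[B]=q^{-1}e_0$ and $g_\#[B]=c$.
\end{proof}

Let $K$ be a finite simplicial complex. An \emph{$R$-skeleton} of $K$ is a
CW-complex $L$ obtained from $K^{(n-1)}$ by attaching, for each $n$-simplex
$\sigma$ of $K$, a filling $B_\sigma$ along $\dot\sigma$. No other
identifications are made. For a simplex $\Delta$ of $K$ of any dimension put
\[
L(\Delta)=\Delta^{(n-1)}\cup
\bigcup\{B_\sigma:\sigma\text{ is an $n$-face of }\Delta\}.
\]
These subcomplexes increase with $\Delta$, and disjoint simplexes give disjoint
subcomplexes. Let $\theta:C_*(K^{(n)})\to C_*(L)$ be the chain map which is the
inclusion in degrees $<n$ and sends an $n$-simplex $\sigma$ to $[B_\sigma]$.

\begin{proposition}\label{skel}
For every simplex $\Delta$ of $K$ we have $\tilde H_k(L(\Delta))=0$ for
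$k\neq n$, and every $n$-cycle of $L(\Delta)$ has the form $\theta\partial w$
with $w\in C_{n+1}(\Delta)$.
\end{proposition}

\begin{proof}
Both $\sigma$ and $B_\sigma$ have zero reduced homology, so $\theta$ induces an
isomorphism $H_*(\sigma,\dot\sigma)\to H_*(B_\sigma,\dot\sigma)$. Summing over
the $n$-faces of $\Delta$ gives an isomorphism
$H_*(\Delta^{(n)},\Delta^{(n-1)})\to H_*(L(\Delta),\Delta^{(n-1)})$. By the
five lemma, $\theta$ induces an isomorphism
$H_*(\Delta^{(n)})\to H_*(L(\Delta))$. Both claims follow, since $\Delta$ is
contractible and $\dim L(\Delta)\leq n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $X\neq\emptyset$. We construct by induction covers $\cV_i$
of $X$, $R$-skeleta $L_i$ of their nerves $K_i$, and cellular maps
$\lambda_{i+1}:L_{i+1}\to L_i$. The chain map $\theta$ of $L_i$ is denoted by
$\theta_i$. Start with $\cV_0=\{X\}$, so that $L_0=K_0$ is a point. Suppose
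that $\cV_i=\{V_a\}$ and $L_i$ are given.

\step{(1)}
Choose a cover $\cU_i=\{U_a\}$ with $\overline{U_a}\subset V_a$ for every
index $a$ of $\cV_i$. Its nerve is a subcomplex of $K_i$.
Proposition \ref{chain}, applied to $\cU_i$ and $\epsilon=1/(i+1)$, gives a
cover $\cV_{i+1}$, a simplicial map $p:K_{i+1}\to K_i$ and a chain map
$\phi:C_*(K_{i+1})\to C_*(K_i)$. For a simplex $\tau$ of $K_{i+1}$ put
\[
\hat\tau=\{a\in K_i^{(0)}:V_\tau\subset U_a\}.
\]
This set contains $p(\tau)$, and it is a simplex of $K_i$ because
$V_\tau\neq\emptyset$. It increases with $\tau$. The locality of $\phi$ says
that $\phi(\tau)\in C_*(\hat\tau)$.

\step{(2)}
Let $\tau$ be an $n$-simplex of $K_{i+1}$. Then $p$ maps $\dot\tau$ into
$\hat\tau^{(n-1)}\subset L_i(\hat\tau)$, and $\theta_i\phi(\tau)$ is an
$n$-chain of $L_i(\hat\tau)$ with boundary
$\theta_i\phi\partial\tau=p_\#\partial\tau$. By Propositions \ref{skel} and
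\ref{fill}, there are a filling $B_\tau$ and a cellular extension
$B_\tau\to L_i(\hat\tau)$ of $p|\dot\tau$ which sends $[B_\tau]$ to
$\theta_i\phi(\tau)$.

Let $L_{i+1}$ be the $R$-skeleton of $K_{i+1}$ with these fillings. Define
$\lambda_{i+1}:L_{i+1}\to L_i$ by $p$ on $K_{i+1}^{(n-1)}$ and by the chosen
extensions on the fillings. This completes the induction. By construction,
$(\lambda_{i+1})_\#\theta_{i+1}=\theta_i\phi$ in degree $n$, and
\[
\lambda_{i+1}(L_{i+1}(\Delta))\subset L_i(\hat\Delta)
\quad\text{for every simplex $\Delta$ of }K_{i+1}.
\]
Moreover, $(\lambda_{i+1})_\#$ \emph{kills every $n$-cycle of}
$L_{i+1}(\Delta)$. Indeed, by Proposition \ref{skel} such a cycle is
$\theta_{i+1}\partial w$ for some $(n+1)$-chain $w$, and
\[
(\lambda_{i+1})_\#\theta_{i+1}\partial w
=\theta_i\phi\,\partial w=\theta_i\partial\,\phi w=0 .
\]

\step{(3)}
Let $L=\varprojlim(L_i,\lambda_i)$. It is a compactum with $\dim L\leq n$. For
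$x\in X$ put
\[
\Delta_i(x)=\{a\in K_i^{(0)}:x\in\overline{U_a}\},
\qquad F_i(x)=L_i(\Delta_i(x)).
\]
Here $\Delta_i(x)$ is a simplex of $K_i$, since it is non-empty and
$x\in V_{\Delta_i(x)}$. For $\Delta=\Delta_{i+1}(x)$ we have $x\in V_\Delta$,
and hence $\hat\Delta\subset\Delta_i(x)$. By (2), $\lambda_{i+1}$ restricts to
a map $F_{i+1}(x)\to F_i(x)$ which is zero on $H_n$.

By Proposition \ref{skel}, the reduced homology of $F_i(x)$ is concentrated in
degree $n$, where it is a submodule of $C_n(F_i(x))$ and so is free. The
universal coefficient theorem thus identifies the reduced cohomology of
$F_i(x)$ naturally with the dual of its reduced homology. So the maps
$F_{i+1}(x)\to F_i(x)$ are zero on reduced cohomology. By the continuity of
\v Cech cohomology, the non-empty compactum
\[
F(x)=\varprojlim F_i(x)\subset L
\]
is $R$-acyclic.

\step{(4)}
Define
\[
Z=\{(x,y)\in X\times L: y\in F(x)\},\qquad r(x,y)=x .
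\]
Write $y=(y_i)$. The condition $y_i\in F_i(x)$ says that $(x,y_i)$ belongs to
the closed set
\[
\bigcup_{\Delta\in K_i}\Big(\bigcap_{a\in\Delta}\overline{U_a}\Big)
\times L_i(\Delta)\ \subset\ X\times L_i .
\]
Hence $Z$ is a compactum. The fiber $r^{-1}(x)$ is homeomorphic to $F(x)$, so
by (3) the map $r:Z\to X$ is surjective and $R$-acyclic.

Finally, suppose that $(x,y)$ and $(x',y)$ both lie in $Z$, and let $i\geq1$.
Then $F_i(x)$ meets $F_i(x')$, so $\Delta_i(x)$ and $\Delta_i(x')$ have a
common vertex $a$. Thus $x$ and $x'$ lie in the set $V_a\in\cV_i$, whose
diameter is less than $1/i$. As $i$ is arbitrary, $x=x'$. The projection
$Z\to L$ is therefore injective, and it is an embedding because $Z$ is compact.
Consequently $\dim Z\leq\dim L\leq n$. \qed

\step{Remark}
The assumption $n\geq2$ is essential only for the Hurewicz map in
Proposition \ref{fill}. The same proof applies to $R=\Z/p$ with $p$ prime: in
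Proposition \ref{fill} one lifts the chains $c_j$ to integral chains instead of
clearing denominators. This recovers Dranishnikov's $\Z/p$-resolution theorem
for $n\geq2$.

\end{document}
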